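\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\title{A Rank Proof of Ellis's Theorem\\ on Irredundant Subcubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of subcubes of \(\{0,1\}^{n}\) is \emph{irredundant} if every member has a vertex lying in no other member. Ellis \cite{ellis} proved that for \(k \geq n/2\), an irredundant family of \(k\)-dimensional subcubes, each containing \((0,\ldots,0)\) or \((1,\ldots,1)\), has at most \(\binom{n}{k}\) members. We give a short, self-contained proof. The subcubes through the first point determine the rank of a boundary matrix in one way, those through the second bound it in another, and comparing the two gives the theorem. Separately, we give a short proof of Meshulam's bound for arbitrary irredundant families.
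\end{abstract}

\section{Introduction}
We regard the vertices of \(\{0,1\}^{n}\) as subsets of \([n]=\{1,\ldots,n\}\), so that \(\boldsymbol{0}=\emptyset\) and \(\boldsymbol{1}=[n]\), and we write \([n]^{(k)}\) for the layer of \(k\)-sets. A \emph{\(k\)-subcube} is obtained by prescribing the values of \(n-k\) \emph{fixed} coordinates and leaving the other \(k\), the \emph{moving} coordinates, free. The subcubes through \(\boldsymbol{0}\) and through \(\boldsymbol{1}\) are, respectively, those of the form
\[v^{\downarrow}=\{x: x\subseteq v\}\qquad\textrm{and}\qquad v^{\uparrow}=\{x: v\subseteq x\subseteq [n]\}.\]

Given a family of subcubes, a vertex is \emph{private} to a member if it lies in that member and no other. The family is \emph{irredundant} if each member has a private vertex. Let \(M(n,k)\) be the largest size of an irredundant family of \(k\)-subcubes of \(\{0,1\}^{n}\).

The basic example is \(\mathcal{F}_{\boldsymbol{0}}=\{v^{\downarrow}: v\in[n]^{(k)}\}\), in which \(v\) is private to \(v^{\downarrow}\). It is expected to be optimal once \(k\) exceeds \(n/2\) (see \cite{ellis}):

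\begin{conjecture}[Aharoni--Holzman, 1991]
\label{conj:ah}
\(M(n,k)=\binom{n}{k}\) whenever \(n/2<k\leq n\).
\end{conjecture}

For general families, Meshulam \cite{meshulam} showed that
\begin{equation}
\label{eq:meshulam}
M(n,k)\leq \beta 2^{n},\qquad\textrm{where}\quad \beta=\frac{\binom{n}{k}}{\sum_{i=0}^{k}\binom{n}{i}},
\end{equation}
and Ellis \cite{ellis} showed by a random construction that this is within a factor of \(e\) of the truth. The main theorem of \cite{ellis}, which is our subject, is the exact bound \(\binom{n}{k}\) for all \(k\geq n/2\) when every subcube contains \(\boldsymbol{0}\) or \(\boldsymbol{1}\).

Ellis's proof, the only earlier one known to us, starts with \(n=2k\). He passes to a maximal family and splits the middle layer into three classes. He then describes two of these classes in terms of the neighbourhoods of private vertices, builds two set systems from those neighbourhoods, works out all the intersection sizes between the two systems, and applies an `oddtown' lemma. An induction gives the case \(n<2k\).

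Our proof treats the two kinds of subcube separately, so it never needs to know how the private vertices of one kind are placed relative to those of the other. The maximal family, the auxiliary set systems, their intersection pattern and the oddtown lemma are all replaced by the single line (\ref{eq:chain}) below. One double count replaces the induction.

Several ingredients come from \cite{ellis}: comparing the middle-layer sets used twice with those not used at all, moving private vertices next to the middle layer, working modulo 2, and deleting moving coordinates. The rank function we use is that of the binary simplicial matroid of Crapo and Rota \cite{craporota}. Bounding a rank by noting that one face of a simplex is spanned by the others is familiar from Kalai's method for weak saturation \cite{kalai}. No result from these sources is assumed.

The complete proof of Ellis's theorem consists of Theorem \ref{thm:middle} and Corollary \ref{cor:main}. The rest of the paper is independent of it: we prove (\ref{eq:meshulam}) by a short packing argument, and in Section \ref{sec:lower} we recall why the upper bounds cannot be much improved.

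\section{Upper bounds}

\subsubsection*{Subcubes through \(\boldsymbol{0}\) or \(\boldsymbol{1}\)}

\begin{theorem}[Ellis, 2010]
\label{thm:middle}
Let \(k\geq 1\), and let \(\mathcal{A}\) be an irredundant family of \(k\)-subcubes of \(\{0,1\}^{2k}\), each containing \(\boldsymbol{0}\) or \(\boldsymbol{1}\). Then \(|\mathcal{A}|\leq\binom{2k}{k}\).
\end{theorem}
\begin{proof}
Put \(L=[2k]^{(k)}\), \(D=\{v\in L: v^{\downarrow}\in\mathcal{A}\}\) and \(U=\{v\in L: v^{\uparrow}\in\mathcal{A}\}\). For \(v\in L\), let \(\partial v\) be the indicator vector, over \(\mathbb{F}_{2}\), of the collection of \((k-1)\)-subsets of \(v\). For \(F\subseteq L\), let \(r(F)\) be the rank of \(\{\partial v: v\in F\}\).

Let \(v\in D\cap U\). Since \(v\) lies in both \(v^{\downarrow}\) and \(v^{\uparrow}\), it is private to neither.
\begin{itemize}
\item[(i)] Choose a \((k-1)\)-set \(b\) between \(v\) and a private vertex of \(v^{\downarrow}\). No other member of \(D\) contains \(b\). So \(\partial v\) is the only vector from \(D\) with a nonzero entry at \(b\).
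\item[(ii)] Choose a \((k+1)\)-set \(c\) between \(v\) and a private vertex of \(v^{\uparrow}\). The other \(k\)-subsets of \(c\) all lie in \(L\setminus U\). Their vectors sum to \(\partial v\), because each \((k-1)\)-subset of \(c\) is in exactly two \(k\)-subsets of \(c\).
\end{itemize}
By (i), each member of \(D\cap U\) adds 1 to the rank of \(D\setminus U\). By (ii), the vectors from \(L\setminus U\) span all those from \(D\). Hence
\begin{equation}
\label{eq:chain}
r(D\setminus U)+|D\cap U| \;=\; r(D)\;\leq\; r(L\setminus U)\;\leq\; r(D\setminus U)+|L\setminus(D\cup U)|,
\end{equation}
the last step holding because adding a vector raises the rank by at most 1. Thus \(|\mathcal{A}|=|D\cap U|+|D\cup U|\leq|L|\).
\end{proof}

\begin{corollary}[Ellis, 2010]
\label{cor:main}
Let \(n/2\leq k\leq n\), and let \(\mathcal{A}\) be an irredundant family of \(k\)-subcubes of \(\{0,1\}^{n}\), each containing \(\boldsymbol{0}\) or \(\boldsymbol{1}\). Then \(|\mathcal{A}|\leq\binom{n}{k}\).
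\end{corollary}
\begin{proof}
Put \(t=n-k\). The case \(t=0\) is trivial, so let \(1\leq t\leq k\). For \(Y\in[n]^{(2t)}\), consider the members of \(\mathcal{A}\) whose fixed coordinates all lie in \(Y\). Whether a vertex belongs to one of them depends only on its coordinates in \(Y\). They therefore project to distinct \(t\)-subcubes of \(\{0,1\}^{Y}\) through \(\boldsymbol{0}\) or \(\boldsymbol{1}\), and private vertices project to private vertices. By Theorem \ref{thm:middle} there are at most \(\binom{2t}{t}\) of them. Each member of \(\mathcal{A}\) is counted for exactly \(\binom{k}{t}\) sets \(Y\), so
\[|\mathcal{A}|\binom{k}{t}\leq\binom{n}{2t}\binom{2t}{t}=\binom{n}{k}\binom{k}{t}.\qedhere\]
\end{proof}

\subsubsection*{Arbitrary subcubes}

In \cite{ellis}, the bound (\ref{eq:meshulam}) is derived from Bollob\'as' inequality \cite{bollobas} and a summation of binomial coefficients. Both can be avoided by applying the random orderings of Lubell \cite{lubell} and Katona \cite{katona} directly to the subcubes. For a fixed ordering, the packing below is the one behind Kraft's inequality for prefix codes.

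\begin{theorem}[Meshulam, 1992]
\label{thm:meshulam}
\(M(n,k)\leq\beta 2^{n}\) for all \(0\leq k\leq n\).
\end{theorem}
\begin{proof}
Let \(\mathcal{A}\) be an irredundant family of \(k\)-subcubes, and fix a private vertex \(w_{C}\) for each \(C\in\mathcal{A}\). Order the coordinates uniformly at random. Let \(I_{C}\) be the longest initial segment consisting of moving coordinates of \(C\), and let \(\widehat{C}\subseteq C\) be the set of vertices that agree with \(w_{C}\) outside \(I_{C}\).

The sets \(\widehat{C}\) are pairwise disjoint. Indeed, suppose that \(\widehat{C}\) meets \(\widehat{E}\), with \(I_{C}\subseteq I_{E}\), say. Then \(w_{C}\in\widehat{E}\subseteq E\), so \(C=E\). The expectation \(\mu\) of \(|\widehat{C}|=2^{|I_{C}|}\) depends only on \(n\) and \(k\), and disjointness gives \(|\mathcal{A}|\mu\leq 2^{n}\).

To find \(\mu\), apply the same construction to \(\mathcal{F}_{\boldsymbol{0}}\), with \(v\) as the private vertex of \(v^{\downarrow}\). The sets \(\widehat{C}\) now partition \(\{y:|y|\leq k\}\). For, given such a \(y\), add its first \(k-|y|\) missing coordinates to form a \(k\)-set \(v\); with \(C=v^{\downarrow}\) we have \(v\setminus y\subseteq I_{C}\), so \(y\in\widehat{C}\). Hence \(\binom{n}{k}\mu=\sum_{i=0}^{k}\binom{n}{i}\), that is, \(\mu=1/\beta\).
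\end{proof}

\section{Lower bounds}
\label{sec:lower}

The constructions in this section all appear in \cite{ellis}, and we include them only for completeness.

The family \(\mathcal{F}_{\boldsymbol{0}}\) attains the bound in Corollary \ref{cor:main}. The hypothesis \(k\geq n/2\) is necessary. If \(n>2k\), the Hamming balls of radius \(k\) about \(\boldsymbol{0}\) and \(\boldsymbol{1}\) are disjoint, so all \(2\binom{n}{k}\) of the \(k\)-subcubes through these two points form an irredundant family.

For arbitrary families, Theorem \ref{thm:meshulam} loses at most a factor of \(e\):

\begin{theorem}[Ellis, 2010]
For \(1\leq k\leq n\), we have
\[M(n,k)\geq(1-\beta)^{(1-\beta)/\beta}\beta 2^{n}\geq\beta 2^{n}/e.\]
\end{theorem}
\begin{proof}
Put \(s=(1-\beta)/\beta\), so that \(\sum_{i<k}\binom{n}{i}=s\binom{n}{k}\). Form a random set \(S\) by omitting each vertex independently with probability \(q\), where \(q^{\binom{n}{k}}=1-\beta\). A given vertex is at Hamming distance exactly \(k\) from \(S\) with probability \((1-\beta)^{s}\beta\). For each such vertex \(w\), take the \(k\)-subcube spanned by \(w\) and a nearest point of \(S\). All its other vertices are at distance less than \(k\) from \(S\). So these subcubes are distinct, and each has its \(w\) as a private vertex. Their expected number is \((1-\beta)^{s}\beta 2^{n}\), and \((1-\beta)^{s}=(1+1/s)^{-s}\geq 1/e\).
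\end{proof}

\section{Conclusion}
The bound for subcubes through \(\boldsymbol{0}\) or \(\boldsymbol{1}\) rests on one contrast: a private vertex below a set makes its boundary vector independent of the others in \(D\), while a private vertex above it puts that vector in the span of those outside \(U\). Conjecture \ref{conj:ah} is not settled by this argument. A general subcube may meet the middle layer in many vertices, and we do not know what should then take the place of \(\partial v\).

\end{document}
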